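# A short proof of the comparison between $B$-cohomology and Hyodo–Kato cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Bosco's theorem comparing the $B$-cohomology of a rigid-analytic variety, possibly singular and non-proper, with its Hyodo–Kato, infinitesimal and de Rham cohomologies. The comparison maps are defined without coordinates and are controlled by one Koszul computation. The décalage functor is handled by Beauville–Laszlo gluing. The Hyodo–Kato isomorphism, which the original proof quotes, is proved here by a short form of Dwork's trick.

## 1. Introduction

Throughout, $p$ is a prime and $K$ is a complete discretely valued extension of $\mathbb Q_p$ with perfect residue field $k$. We write $C$ for the completion of an algebraic closure of $K$ and $\mathscr G_K$ for the Galois group, and we set $W=W(\bar k)$ and $\breve F=W[1/p]$. Let $B$ be the ring of functions on the Fargues–Fontaine punctured disk, and let $t=\log[\varepsilon]\in B$.

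### 1.1. Background and motivation

Following Bhatt–Morrow–Scholze [BMS1], Le Bras [LB] applied the décalage functor $L\eta_t$ to the cohomology of the period sheaf $\mathbb B$. He conjectured that the result is computed by the cohomology of a special fiber. Bosco [Bo23] proved a general form of this, and deduced comparison theorems for $p$-adic pro-étale cohomology.

Later work builds on his theorem [Cao] or gives variants without $L\eta_t$ (see [DN, Remark 3.26]), but we know of no second proof of the full statement. Two ingredients account for most of its difficulty.

The first is the method of "all possible coordinates", which is still used for such comparisons [DDY]. Bosco has to make it functorial for arbitrary maps of semistable formal schemes. The second is the functorial Hyodo–Kato isomorphism of Beilinson and Colmez–Nizioł [Be13, CN21], which the survey [CN26] singles out as the hard point of Hyodo–Kato theory. We avoid the first and give a short proof of the second.

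### 1.2. $B$-cohomology

**Definition 1.1.** Let $X$ be a rigid-analytic variety over $C$, and let $\alpha:X_v\to X_{\text{éh}}$ be the natural map. Sheaves on the éh-site take values in condensed abelian groups. Set
$$R\Gamma_B(X)=R\Gamma_{\text{éh}}(X,L\eta_tR\alpha_*\mathbb B),\qquad R\Gamma_{B_{\rm dR}^+}(X)=R\Gamma_{\text{éh}}(X,L\eta_tR\alpha_*\mathbb B_{\rm dR}^+),$$
with the filtration décalée (§2.1).

We write $R\Gamma_{\rm HK}(X)$ for Hyodo–Kato cohomology (§3) and $R\Gamma_{\inf}(X/B_{\rm dR}^+)$ for Guo's infinitesimal cohomology [G2]. For $X_0$ over $K$, $R\Gamma_{\rm dR}(X_0)$ is the cohomology of the éh-sheafified de Rham complex, with its Hodge filtration. Tensor products below are derived and solid.

**Theorem 1.2** ([Bo23, Theorem 1.4]). *Let $X$ be a connected, paracompact rigid-analytic variety over $C$.*

*(i) There is a natural $\varphi$-equivariant isomorphism in $D(\mathrm{Mod}^{\rm solid}_B)$*
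$$R\Gamma_B(X)\simeq (R\Gamma_{\rm HK}(X)\otimes_{\breve F}B_{\log})^{N=0}.$$
*It is $\mathscr G_K$-equivariant if $X$ comes from a variety over $K$.*

*(ii) There are natural isomorphisms in $D(\mathrm{Mod}^{\rm solid}_{B_{\rm dR}^+})$*
$$R\Gamma_B(X)\otimes_BB_{\rm dR}^+\simeq R\Gamma_{B_{\rm dR}^+}(X)\simeq R\Gamma_{\inf}(X/B_{\rm dR}^+).$$
*They are compatible with (i): there is a Hyodo–Kato isomorphism $\iota_{\rm HK}$ and a commutative square*
$$\begin{array}{ccc}
(R\Gamma_{\rm HK}(X)\otimes_{\breve F}B_{\log})^{N=0}&\xrightarrow{\ \sim\ }&R\Gamma_B(X)\\
\downarrow&&\downarrow\\
R\Gamma_{\rm HK}(X)\otimes_{\breve F}B_{\rm dR}^+&\xrightarrow{\ \iota_{\rm HK}\ }&R\Gamma_{\inf}(X/B_{\rm dR}^+)\simeq R\Gamma_{B_{\rm dR}^+}(X).
\end{array}\tag{1.1}$$
*If $X=X_{0,C}$ with $X_0$ over $K$, there is a natural filtered $\mathscr G_K$-equivariant isomorphism*
$$R\Gamma_{B_{\rm dR}^+}(X)\simeq R\Gamma_{\rm dR}(X_0)\otimes_KB_{\rm dR}^+.$$

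### 1.3. Strategy

We work on affine semistable formal schemes and sheafify only at the end. There are three steps.

1. Over $A_{\inf}/[p^\flat]^{1/p^m}$, for large $m$, the Hyodo–Kato isomorphism is just crystalline base change. Frobenius lifts it uniquely to $B_{\rm cris}^+$, and uniqueness gives functoriality.
2. The period rings of a perfectoid space are thickenings, so crystalline and infinitesimal cohomology can be evaluated on them. This gives natural maps to $v$-cohomology. Coordinates are needed only to compute these maps, so one chart suffices.
3. Both sides of Theorem 1.2(i) are then locally modifications of $R\Gamma_v(X,\mathbb B)$ along $t=0$. By Frobenius equivariance it is enough to compare them over $B_{\rm dR}^+$. The square (1.1) commutes by construction.

**Remark 1.3** (Comparison with the original proof). No result of [Bo23] is used. Besides the two ingredients of §1.1, the following are no longer needed:

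- the commutation of $L\eta_t$ with limits and global sections, and the vanishing theorem behind it ([Bo23, §2.4]);
- log resolution and Mokrane's theorem for the nilpotence of $N$, and local-global compatibility for $R\Gamma_{\rm HK}$ (§§3.1, 3.3 there);
- the Tor estimates and Lie algebra cohomology (§4.1 there);
- the sheaf $\mathcal O\mathbb B_{\rm dR}^+$ and the separate compatibility checks (§5 there).

What we quote is foundational, is also used in [Bo23], and is stated where it is needed.

**Remark 1.4** (Sources of the ideas). Evaluating crystalline cohomology on period rings goes back to Fontaine–Messing and Faltings [Fa]. See [Be13] for the log structures, [Y] for a simplified crystalline comparison in good reduction, and [G2, G3] for infinitesimal cohomology and its relation to $L\eta$. Lemma 2.4 and the series $h$ of §4.2 adapt [BMS1, §§9, 12] and [CK].

Dwork's trick is used in [BO, HK, Be13, CN21]; see [BS] for a different approach over $\mathcal O_K$. Our Lemma 3.4 is a derived, infinite-rank analogue of the full faithfulness of reduction from $B^+$ to $\overline B$ in [FF, §11.1]. The sheaf $\mathcal L$ of §3.1 follows Kato [Ka94]. Viewing $L\eta_t$ as a modification comes from Fargues and Le Bras, and globalizing with nuclear spaces is Bosco's method.

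### 1.4. Leitfaden of the paper

Section 2 collects preliminaries. Sections 3, 4 and 5 carry out the three steps in order. Theorem 1.2 is proved in §5.2.

### 1.5. Notation and conventions

Rigid-analytic varieties are quasi-separated, and we use the set-theoretic conventions of [Bo23]. Limits, quotients of complexes and $(-)^{N=0}$ are derived. An unadorned $\otimes$ is the derived solid tensor product over $\breve F$, and $\widehat\otimes$ is the derived $p$-complete tensor product. A $p$-complete complex $Q$ is regarded as the condensed complex $\lim_nQ/p^n$.

"Natural" is meant in the $\infty$-categorical sense. It includes functoriality for isomorphisms that are semilinear over an element of $\mathscr G_K$, so it implies Galois equivariance.

We put $\mu=[\varepsilon]-1$ and $\xi=\mu/\varphi^{-1}(\mu)$, and normalize $v(p)=v(p^\flat)=1$. We have $B_{\log}=B[U]$ and $B_{\rm st}^+=B_{\rm cris}^+[U]$, where $U=\log[p^\flat]$, $\varphi(U)=pU$ and $N=-d/dU$. For $a\in C^{\flat\times}$ there is the usual element $\log[a]\in v(a)U+B_{\rm cris}^+$. The map $B_{\log}\to B_{\rm dR}^+$ sends $U$ to $\log([p^\flat]/p)$.

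## 2. Preliminaries

This section records the standard facts we need and proves two lemmas.

### 2.1. Décalage functors and Beilinson $t$-structure

Let $f$ be a non-zero-divisor and $Q$ a complex with $f$-torsion-free terms. Then $\mathrm{Fil}^iL\eta_fQ$ has in degree $j$ the term
$$\{x\in f^{\max(i,j)}Q^j:\ dx\in f^{\max(i,j+1)}Q^{j+1}\},$$
and $L\eta_fQ$ is the union of these complexes. The construction commutes with sheafification and with products of condensed modules, and $L\eta_f$ commutes with truncation. We use the following facts from [BMS1, §6] and [BMS2, Theorem 5.4, Proposition 5.8].

**(D1)** $(L\eta_fQ)/f$ is naturally the Bockstein complex $H^\bullet(Q/f)$.

**(D2)** If $Q\in D^{\ge0}$ and $H^0(Q)$ is $f$-torsion-free, there is a natural map $L\eta_fQ\to Q$, which is an isomorphism after inverting $f$. If also $Q\in D^{\le j}$, it has an inverse up to $f^j$.

**(D3)** The map $\mathrm{Fil}^\bullet L\eta_fQ\to f^\bullet Q$ is terminal among filtered maps $F^\bullet\to f^\bullet Q$ with $\mathrm{gr}^iF\in D^{\le i}$ for all $i$. A filtration indexed by $\mathbb N$ is extended here by $F^i=F^0$ for $i<0$.

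### 2.2. The éh-topology

**Notation 2.1.** Let $\mathcal B$ be the category of affine $p$-adic formal schemes $\mathfrak X=\operatorname{Spf}R$ over $\mathcal O_C$ that admit a *framing*, meaning an étale map to the formal spectrum of
$$R^\square=\mathcal O_C\{x_0,\dots,x_r,x_{r+1}^{\pm1},\dots,x_d^{\pm1}\}/(x_0\cdots x_r-p^q),\qquad q\in\mathbb Q_{>0}.$$
The framing is not part of the data, and all $\mathcal O_C$-morphisms are allowed. We give $\mathfrak X$ the log structure $\mathcal O\cap\mathcal O[1/p]^\times$. It has the chart generated by $x_0,\dots,x_r$ and $\mathcal O_C\setminus\{0\}$ [CK, §1.6].

By resolution of singularities and Temkin's alterations, the generic fiber functor makes $\mathcal B$ a Beilinson basis of the éh-site over $C$ ([G1, Corollary 2.4.8], [CN20, Proposition 2.8]). So the two sites have the same hypersheaves [Be12, §2.1]. We write $F^\#$ for the hypersheaf associated with a presheaf $F$ on $\mathcal B$. Over $K$ we use the basis of smooth affinoids in the same way.

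We need the following functional analysis, due to Clausen–Scholze, over $E\in\{K,\breve F\}$.

**Proposition 2.2** ([Bo21, Appendix A]). *Nuclear solid $E$-vector spaces include the Fréchet spaces and are stable under kernels, extensions, colimits and countable products. For a Fréchet space $V$, the functor $-\otimes_EV$ is exact, commutes with countable products of nuclear spaces, and agrees with the completed tensor product on Fréchet spaces.*

**Lemma 2.3.** *Let $F$ be a presheaf on the basis whose values are represented by complexes of $E$-Banach spaces in degrees $\ge0$, and let $V$ be an $E$-Fréchet space. If $X$ is a countable union of quasi-compact opens, then*
$$F^\#(X)\otimes_EV\xrightarrow{\sim}(F\otimes_EV)^\#(X).$$

*Proof.* Suppose first that $X$ is quasi-compact. By Verdier's hypercovering theorem, $H^n(F^\#(X))$ is the filtered colimit of the groups $H^n(\operatorname{Tot}F(\mathfrak U_\bullet))$. Here $\mathfrak U_\bullet$ runs over the hypercovers of $X$ whose terms are finite disjoint unions of objects of the basis. Hence $H^n(F^\#(X))$ is nuclear. The same formula holds for $F\otimes_EV$, and $-\otimes_EV$ is exact and commutes with colimits, so the claim follows.

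In general, write $X$ as an increasing union of quasi-compact opens $X_n$. Then $F^\#(X)$ is the fiber of an endomorphism of $\prod_nF^\#(X_n)$, and Proposition 2.2 applies. ∎

A connected paracompact variety satisfies the hypothesis, because a locally finite affinoid covering of it is countable.

### 2.3. Period sheaves

For $I=[s',s]$, let $B_I=A_I[1/p]$ be the ring of functions on $\{|p|^s\le|[p^\flat]|\le|p|^{s'}\}$, and put $B'=\lim_sB_{[1,s]}$. Let $\mathscr B$ be one of $B_I,B',B,B_{\rm dR}^+$, with period sheaf $\mathbf B$.

On affinoid perfectoid spaces over $C$, the sheaf $\mathbf B$ is $t$-torsion-free and has no higher $v$-cohomology ([Sch, §8], [FS, Chapter II], [Bo21, §4]). So for $\mathfrak X\in\mathcal B$ with generic fiber $X$,
$$P_{\mathscr B}(\mathfrak X):=R\Gamma_v(X,\mathbf B)=\lim_{S\to X}\mathbf B(S),\tag{2.1}$$
where $S$ runs over strictly totally disconnected spaces. We abbreviate $P=P_B$ and $P_{\rm dR}=P_{B_{\rm dR}^+}$. Since $L\eta_t$ commutes with sheafification,
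$$R\Gamma_B=(L\eta_tP)^\#,\qquad R\Gamma_{B_{\rm dR}^+}=(L\eta_tP_{\rm dR})^\#.\tag{2.2}$$

We have $\xi\in pA_{[1,s]}$, so there are maps $\mathbb A_{\rm cris}\to\mathbb B'\to\mathbb B_{\rm dR}^+$. It also follows that $\mu/p=(\xi/p)\varphi^{-1}(\mu)$ is a topologically nilpotent element of $A_{[1,s]}$. Frobenius identifies $\mathbb B_I$ with $\mathbb B_{I/p}$, and restriction maps have dense image. By Mittag-Leffler,
$$\mathbb B'=\lim_s\mathbb B_{[1,s]},\qquad \mathbb B=\lim_\varphi\mathbb B'.\tag{2.3}$$

For a $B_{\rm dR}^+$-complex $Q$, let $\Pi Q=\prod_{n\in\mathbb Z}Q$. Here $b\in B$ acts on the $n$-th factor by $\varphi^n(b)$, and Frobenius is the shift. If $Q'$ is a $B$-complex with a semilinear automorphism $\varphi$, a $B$-linear map $g:Q'\to Q$ induces the $\varphi$-equivariant map $(g\varphi^n)_n:Q'\to\Pi Q$. The zeros of $t$ are simple and form one free Frobenius orbit, so
$$\mathbb B/t\xrightarrow{\sim}(\Pi\,\mathbb B_{\rm dR}^+)/t.\tag{2.4}$$

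### 2.4. Coordinates

We recall the setting of [CK, §§3.2, 3.13, 3.14]. Fix a framing of $\mathfrak X$ and an element $\pi\in\mathcal O_{C^\flat}$ with $\pi^\sharp=p^q$. Let $\widetilde R$ be the $(p,\xi)$-complete étale lift of $R$ over
$$\widetilde R^\square=A_{\inf}\{\tilde x_0,\dots,\tilde x_r,\tilde x_{r+1}^{\pm1},\dots,\tilde x_d^{\pm1}\}/(\tilde x_0\cdots\tilde x_r-[\pi]).$$
Write $\widetilde R_\Lambda$ for its completed base change to a period ring $\Lambda$. The log de Rham complex of $\widetilde R_\Lambda$ is the Koszul complex
$$\Omega^\bullet_\Lambda=\operatorname{Kos}(\widetilde R_\Lambda;\partial_1,\dots,\partial_d)$$
on the basis $\omega_i=d\log\tilde x_i$.

Adjoining all $p$-power roots of the $x_i$ gives a perfectoid ring $R_\infty$. Its generic fiber $X_\infty$ is a $\mathbb Z_p^d$-torsor over $X$. The ring $\mathbb A_{\inf}(R_\infty)$ is the completed tensor product of $\widetilde R$ and $\mathbb A_{\inf}(R_\infty^\square)$ over $\widetilde R^\square$, with $\tilde x_i=[x_i^\flat]$. In it, $\mu$ is a non-zero-divisor generating a closed ideal.

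The generators $\gamma_1,\dots,\gamma_d$ of $\mathbb Z_p^d$ preserve $\widetilde R$ and act trivially on $\widetilde R/\mu$. We write $\operatorname{Kos}(-;\gamma-1)$ for the Koszul complex of the $\gamma_i-1$, on a basis $\sigma_1,\dots,\sigma_d$.

**Lemma 2.4.** *For $\mathscr B=B_I$ or $B_{\rm dR}^+$ we have $P_{\mathscr B}(\mathfrak X)\simeq\operatorname{Kos}(\widetilde R_{\mathscr B};\gamma-1)\oplus Z$, where $\varphi^{-1}(\mu)$ is null-homotopic on $Z$. In particular $Z\simeq0$ for $\mathscr B=B_{\rm dR}^+$.*

*Proof.* By Cartan–Leray [Bo21, Propositions 4.12, B.3],
$$P_{\mathscr B}(\mathfrak X)\xrightarrow{\sim}R\Gamma(\mathbb Z^d,\mathbf B(X_\infty))=\operatorname{Kos}(\mathbf B(X_\infty);\gamma-1).$$
As $\mathbf B(X_\infty)$ is a completed base change of $\mathbb A_{\inf}(R_\infty)$, it suffices to give an $A_{\inf}$-linear decomposition and homotopy for the latter.

The ring $\mathbb A_{\inf}(R_\infty^\square)$ has a topological basis of monomials indexed by $a\in\mathbb Z[1/p]^d$, on which $\gamma_i$ acts by $[\varepsilon^{a_i}]$. Grouping the exponents modulo $\mathbb Z^d$ gives
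$$\mathbb A_{\inf}(R_\infty)=\widehat{\bigoplus}_{a\in(\mathbb Z[1/p]\cap[0,1))^d}\widetilde R^{(a)},\qquad \widetilde R^{(0)}=\widetilde R.$$
On $\widetilde R^{(a)}$ we have $\gamma_i=[\varepsilon^{a_i}]+\mu\delta_i$, for a unique linear operator $\delta_i$ commuting with all $\gamma_j$.

If $a\ne0$, choose $i$ with $a_i\neq0$. Then $\varphi^{-1}(\mu)=c([\varepsilon^{a_i}]-1)$ for some $c\in A_{\inf}$, and
$$c(\gamma_i-1)=\varphi^{-1}(\mu)(1+\xi c\delta_i).$$
The operator $1+\xi c\delta_i$ is invertible by completeness. Contraction with $\sigma_i$, multiplied by $c(1+\xi c\delta_i)^{-1}$, is the required homotopy on this summand. Take the completed direct sum of these homotopies. ∎

## 3. Hyodo–Kato cohomology

Give $A_{\rm cris}$ the log structure generated by Teichmüller lifts of $\mathcal O_{C^\flat}\setminus\{0\}$. Give its quotients the induced log structures, and write $W^0$ for $W$ with this structure. For $\mathfrak X\in\mathcal B$ with special fiber $Y$ over $\bar k$, put
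$$M(\mathfrak X)=R\Gamma_{\rm cris}(\mathfrak X/A_{\rm cris}),\qquad H^\circ(\mathfrak X)=R\Gamma_{\rm cris}(Y/W^0),\qquad H=H^\circ[1/p].$$
By definition, $R\Gamma_{\rm HK}=H^\#$.

The complex $M$ carries the divided power (PD) filtration. It also has a Frobenius, since as a complex it depends only on $\mathfrak X$ modulo $p$. By the crystalline Poincaré lemma ([Ka89, Theorem 6.4], [Be13, §1.8]), a framing gives $H^\circ\simeq\Omega^\bullet_W$ and $M\simeq\Omega^\bullet_{A_{\rm cris}}$. In degree $j$, the subcomplex $\mathrm{Fil}^iM$ consists of the forms with coefficients in $\mathrm{Fil}^{i-j}$. In particular $\mathrm{gr}^iM\in D^{\le i}$, and $H(\mathfrak X)$ is a bounded complex of Banach spaces.

The goal of this section is the following result.

**Theorem 3.1** (cf. [Be13], [CN21]). *There is a natural $\varphi$-equivariant isomorphism of presheaves of $B_{\rm cris}^+$-complexes on $\mathcal B$*
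$$(H\otimes B_{\rm st}^+)^{N=0}\xrightarrow{\sim}M[1/p].$$

### 3.1. Frobenius and monodromy

The log structure on $\bar k$ is $L=(\mathcal O_{C^\flat}\setminus\{0\})/(1+\mathfrak m_{C^\flat})$. Let $L_e\subset L$ consist of the elements with valuation in $\frac1e\mathbb N$. Let $k_e$ be the fine log point $(\bar k,L_e)$, and let $W_e$ be its Teichmüller lift.

When $eq\in\mathbb Z$, a framing gives a descent $Y_e\to k_e$ of $Y$, with log structure generated by $L_e$ and the $x_i$. It is fine, log smooth and of Cartier type, and $H^\circ=R\Gamma_{\rm cris}(Y_e/W_e)$. Let $\mathfrak X_m\to\Sigma_m$ be the reduction of $\mathfrak X\to\operatorname{Spf}\mathcal O_C$ modulo $p^{1/p^m}$. As log schemes over $\bar k$,
$$\lim_eY_e=Y=\lim_m\mathfrak X_m.$$

Each $Y_e$ is of finite type over $\bar k$ and has a finitely generated chart. So a map to $Y_e$ from a limit of this kind comes from a finite level, uniquely after raising the level. It follows that the pro-object $(Y_e)_e$ is independent of the framing and natural in $\mathfrak X$. It also follows that the identity of $Y$ extends to a unique, hence natural, map of pro-objects over $\bar k$
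$$\rho:(\mathfrak X_m\to\Sigma_m)_m\longrightarrow(Y_e\to k_e)_e.$$
For fixed $e$ and large $m$, it gives
$$\mathfrak X_m\simeq Y_e\times_{k_e}\Sigma_m.\tag{3.1}$$
For $R^\square$ this holds because $p^q$ vanishes on $\Sigma_m$. The general case follows by étaleness.

We now recall the monodromy operator [HK, §3.6]. Let $T$ be an affine log PD thickening over $W$ of a log scheme over $k_e$. Let $\mathcal L(T)$ be the ring of the log PD envelope of that scheme in $T\times_WW_e$. If $\tilde\ell$ lifts a generator $\ell$ of $L_e$ to the log structure of $T$, then
$$\mathcal L(T)=(\mathcal O(T)/\mathfrak b)\langle z-1\rangle,\qquad z=\tilde\ell/[\ell].$$
Here the brackets denote a PD polynomial algebra, and $\mathfrak b$ is the PD ideal generated by the image of $\tilde\ell$.

Since these envelopes are affine, $\mathcal L$ is the derived pushforward of the structure sheaf from the crystalline site over $W_e$. Hence
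$$H^\circ=R\Gamma_{\rm cris}(Y_e/W,\mathcal L),$$
where $W$ has the trivial log structure. The monodromy is induced by the derivation $N=-\frac1ez\partial_z$. It is independent of $\ell$ and $\tilde\ell$, and is compatible with change of $e$. As $\varphi(z)=z^p$, we have $N\varphi=p\varphi N$.

**Lemma 3.2.** *The linearized Frobenius maps of $M(\mathfrak X)$ and $H^\circ(\mathfrak X)$ have inverses up to a power of $p$. For every $j\geq 0$, we have $p^j(eN)^{j+1}=0$ on $\tau^{\le j}H^\circ(\mathfrak X)$.*

*Proof.* The first assertion is classical [HK, 2.24]. Let $\Lambda=A_{\rm cris}$ or $W$. The Frobenius lift $\tilde x_i\mapsto\tilde x_i^p$ gives a map $\varphi^*\Omega_\Lambda^\bullet\to L\eta_p\Omega^\bullet_\Lambda$. By (D1), its reduction modulo $p$ is the Cartier isomorphism [Ka89, Theorem 4.12]. So it is a quasi-isomorphism. By (D2), Frobenius on $\tau^{\le j}\Omega_\Lambda^\bullet$ has an inverse $\psi$ up to $p^j$.

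Now put $f=(eN)^{j+1}\in\operatorname{End}(\tau^{\le j}H^\circ)$. Then
$$p^jf=f\varphi\psi=p^{j+1}\varphi f\psi.$$
Thus $p^jf$ is killed by the operator $g\mapsto g-p\,\varphi g\psi$. This operator is invertible, because the endomorphism group is derived $p$-complete. ∎

**Remark 3.3.** Let $V$ be a $\mathbb Q$-vector space with a nilpotent operator $N$. Then $N-d/dU$ is surjective on $V[U]$, with kernel $\exp(UN)V$. Consequently, suppose that $N$ is nilpotent on each cohomology group of a complex $Q$, and let $\Lambda$ be a Fréchet $\breve F$-algebra. Evaluating $U$ at any element of $\Lambda$ then gives an isomorphism
$$(Q\otimes\Lambda[U])^{N=0}\xrightarrow{\sim}Q\otimes\Lambda.$$
Evaluation at $0$ commutes with Frobenius.

### 3.2. Rigidity

Let $\mathcal C$ be the $\infty$-category of derived $p$-complete $A_{\rm cris}$-complexes up to isogeny, that is, with $p$ inverted in the mapping complexes. A *$\varphi$-module* is an object $Q\in\mathcal C$ with an isomorphism $\varphi_Q:\varphi^*Q\to Q$.

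The ring $\Lambda_m=A_{\inf}/[p^\flat]^{1/p^m}$ is $p$-complete and $p$-torsion-free, and its reduction modulo $p$ is $\mathcal O(\Sigma_m)$. It is a quotient of $A_{\rm cris}$, compatibly with $\varphi$ and $\mathscr G_K$. We write $Q_m=Q\widehat\otimes_{A_{\rm cris}}\Lambda_m$.

**Lemma 3.4.** *For $\varphi$-modules $Q,Q'$ and any $m$, reduction gives an isomorphism between complexes of $\varphi$-equivariant maps*
$$R\mathrm{Hom}_\varphi(Q,Q')\xrightarrow{\sim}R\mathrm{Hom}_\varphi(Q,Q'_m).$$
*In particular, $Q_m\simeq0$ implies $Q\simeq0$.*

*Proof.* Let $\mathfrak a=\ker(A_{\rm cris}\to\Lambda_m)$. Its elements are convergent $A_{\inf}$-linear combinations of $[p^\flat]^{1/p^m}$ and of the $[p^\flat]^j/j!$ with $j\ge1$. For $n\ge m$, the map $\varphi^n$ sends each of these into $(p^{n-m})!\,A_{\rm cris}$. As $\Lambda_m$ is torsion-free, $\varphi^n(\mathfrak a)\subset(p^{n-m})!\,\mathfrak a$.

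The fiber of the map in the statement is the fiber of $1-\Phi$ on $G[1/p]$, where
$$G=R\mathrm{Hom}_{A_{\rm cris}}(Q,Q'\widehat\otimes_{A_{\rm cris}}\mathfrak a),\qquad \Phi(f)=(\varphi_{Q'}\otimes\varphi)\circ\varphi^*f\circ\varphi_Q^{-1}.$$
Choose $c$ such that $p^c\varphi_{Q'}$ and $p^c\varphi_Q^{-1}$ are defined before inverting $p$. Then $\Phi^n$ is $p^{-2cn}(p^{n-m})!$ times an endomorphism of the $p$-complete complex $G$. For large $n$ this scalar is divisible by $p$. Hence $1-\Phi^n$ is invertible, and so is $1-\Phi$.

For the last assertion take $Q'=Q$. ∎

*Proof of Theorem 3.1.* Regard $B_{\rm st}^+$ as the ind-object of $\mathcal C$ formed by the polynomials of bounded degree, and put
$$\mathcal D_0=(H^\circ\widehat\otimes_WB_{\rm st}^+)^{N=0}.$$
By Lemma 3.2, $N$ is nilpotent on $H^\circ$ up to isogeny. Applying Remark 3.3 to maps from objects of $\mathcal C$ gives $\mathcal D_0\simeq H^\circ\widehat\otimes_WA_{\rm cris}$. So $\mathcal D_0$ and $M$ are $\varphi$-modules, again by Lemma 3.2. It suffices to construct a natural isomorphism between them in $\mathcal C$, and then to pass to condensed complexes and invert $p$.

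*Step 1: the map over $\Lambda_m$.* We have $M_m=R\Gamma_{\rm cris}(\mathfrak X_m/\Lambda_m)$, as one sees on de Rham complexes. Pullback along $\rho$ gives
$$H^\circ\longrightarrow R\Gamma_{\rm cris}(\mathfrak X_m/\Lambda_m,\mathcal L).\tag{3.2}$$

Choose $a\in\mathcal O_{C^\flat}$ of valuation $1/e$ whose class $\bar a\in L_e$ satisfies $\rho^*\bar a=a$ in the log structure of $\Sigma_m$. Then $[a]$ lifts $\bar a$ to every thickening over $\Lambda_m$, and its image in the structure sheaf is zero. So on this site $\mathcal L=\mathcal O\langle z_a-1\rangle$, with $z_a=[a]/[\bar a]$. The derivation $z_a\partial_{z_a}$ is surjective with kernel $\mathcal O$. Therefore the fiber of $N$ on the target of (3.2) is $M_m$.

Let $B_{\rm st}^+=B_{\rm cris}^+[\log[a]]$ act on this target through $\log[a]\mapsto\log z_a$. This respects $\varphi$ and $N$. Any other choice of $a$ has the form $a\lambda u$, with $\lambda\in\bar k^\times$ and $u\equiv1$ on $\Sigma_m$. It changes both $\log[a]$ and $\log z_a$ by $\log[u]$. So the action is independent of $a$. It is also compatible with raising $m$, and with raising $e$, which replaces $a$ by a root.

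Extend (3.2) linearly to $H^\circ\widehat\otimes_WB_{\rm st}^+$ and take fibers of $N$. This gives a $\varphi$-equivariant map of ind-objects
$$\beta:\mathcal D_0\to(M_m)_m.$$
It is natural, since it is induced by natural maps of pro-log schemes and of sheaves.

*Step 2: lifting.* By Lemma 3.4, for all $\mathfrak X,\mathfrak X'\in\mathcal B$,
$$R\mathrm{Hom}_\varphi(\mathcal D_0(\mathfrak X),M(\mathfrak X'))\xrightarrow{\sim}\operatorname*{colim}_mR\mathrm{Hom}_\varphi(\mathcal D_0(\mathfrak X),M(\mathfrak X')_m).$$
The space of natural transformations is an end of such mapping spaces. Compatibility with $\mathscr G_K$ is imposed by taking homotopy fixed points. Both operations are limits, so $\beta$ lifts uniquely to a natural $\varphi$-equivariant map $\tilde\beta:\mathcal D_0\to M$.

*Step 3: the lift is an isomorphism.* Fix $\mathfrak X$. The retraction $\mathcal L\to\mathcal O$, $z_a\mapsto1$, shows that $\beta$ is the composite
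$$\mathcal D_0\xrightarrow{\ \log[a]\mapsto0\ }H^\circ\widehat\otimes_WA_{\rm cris}\longrightarrow M_m.$$
The first arrow is an isomorphism by Remark 3.3. The second is pullback along $\rho$ and the map of log rings $W_e\to\Lambda_m$, $[\bar a]\mapsto[a]$.

By (3.1), the base change to $\Lambda_m$ of a log smooth lift of $Y_e$ is a lift of $\mathfrak X_m$. Comparing de Rham complexes gives $H^\circ\widehat\otimes_W\Lambda_m\simeq M_m$. So the cone $Q$ of $\tilde\beta$ is a $\varphi$-module with $Q_m\simeq0$ for large $m$. By Lemma 3.4, $Q\simeq0$. ∎

## 4. $B_{\rm dR}^+$-cohomology

In this section we construct the period maps and prove the part of Theorem 1.2 that does not involve $B$.

**Theorem 4.1.** *(i) For every rigid-analytic variety $X$ over $C$ there is a natural isomorphism $R\Gamma_{\inf}(X/B_{\rm dR}^+)\simeq R\Gamma_{B_{\rm dR}^+}(X)$. For smooth $X$ it matches the infinitesimal filtration with the filtration décalée.*

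*(ii) If $X_0$ over $K$ is a countable union of quasi-compact opens, there is a natural filtered isomorphism $R\Gamma_{B_{\rm dR}^+}(X_{0,C})\simeq R\Gamma_{\rm dR}(X_0)\otimes_KB_{\rm dR}^+$.*

### 4.1. The period maps

Let $\mathfrak X=\operatorname{Spf}R\in\mathcal B$ have generic fiber $X$, and let $S=\operatorname{Spa}(A,A^+)\to X$ be strictly totally disconnected.

**Construction 4.2** (Crystalline period map). Put $\mathsf M=A^+\cap A^\times$ and $\mathsf M^\flat=\lim_{x\mapsto x^p}\mathsf M$. Étale covers of $S$ split, so $\mathsf M$ is the quotient of $\mathsf M^\flat$ by a group of units. Thus the Teichmüller map on $\mathsf M^\flat$ makes $\mathbb A_{\rm cris}(S)$ a log PD thickening of $(A^+,\mathsf M)$ over $A_{\rm cris}$.

Given $x,y\in\mathsf M$, the space $S$ splits into two clopen pieces on which $x\mid y$ and $y\mid x$ respectively. As $x$ and $y$ are non-zero-divisors, it follows that the log structure associated with $\mathsf M$ injects into the structure sheaf of $\operatorname{Spf}A^+$. It contains the image of a chart of $\mathfrak X$. Hence $\operatorname{Spf}A^+\to\mathfrak X$ is a log morphism in exactly one way.

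We can therefore evaluate crystalline cohomology on $\mathbb A_{\rm cris}(S)$, naturally in $S$ and $\mathfrak X$. By (2.1) we obtain a natural $\varphi$-equivariant map
$$c_{\rm cris}:M\to P_{B'}.$$
Its composite with $P_{B'}\to P_{\rm dR}$ is a filtered map $\mathrm{Fil}^\bullet M\to t^\bullet P_{\rm dR}$.

**Construction 4.3** (Infinitesimal period map). Consider Banach algebras $T$ over some $B_{\rm dR}^+/\xi^n$, equipped with a closed nilpotent ideal $\mathcal J\ni\xi$ and a continuous $C$-algebra map $R[1/p]\to T/\mathcal J$. Filter $T$ by the closures of the powers of $\mathcal J$.

By étaleness, continuous lifts $\widetilde R_{B_{\rm dR}^+}\to T$ correspond to lifts of $x_1,\dots,x_d$. So the pro-object $\widetilde R_{B_{\rm dR}^+}$ is weakly initial, and its self-coproducts are formal power series rings over it. The same holds in Guo's site, where $T$ is topologically of finite type. Thus $\lim T$ is computed by the filtered Čech–Alexander complex that computes $R\Gamma_{\inf}(X/B_{\rm dR}^+)$ [G2, §§4, 7].

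Evaluation at the algebras $\mathbb B_{\rm dR}^+(S)/\xi^n$ now gives a natural filtered map
$$c_{\inf}:\mathrm{Fil}^\bullet R\Gamma_{\inf}(X/B_{\rm dR}^+)\to t^\bullet P_{\rm dR}(\mathfrak X).$$

Filtered infinitesimal cohomology is computed by the de Rham complex of any smooth lift [G2, Theorem 1.2.7(ii)]. So a framing identifies $\mathrm{Fil}^i$ of the source with $\xi^{\max(i-\bullet,0)}\Omega^\bullet_{B_{\rm dR}^+}$.

### 4.2. Local computations

Fix a framing, and let $\mathscr B$ be $B_{[1,s]}$ or $B_{\rm dR}^+$. Consider the series
$$h(y)=\frac{(1+\mu)^y-1}{\mu y}=\sum_{n\ge1}\frac{\mu^{n-1}}{n!}(y-1)\cdots(y-n+1).$$
The operator $h(\partial_i)$ converges on $\widetilde R_{\mathscr B}$ and is invertible. For $B_{\rm dR}^+$ this holds $\xi$-adically. For $B_{[1,s]}$ it holds because $\mu^{n-1}/n!\in(\mu/p)^{n-1}\mathbb Z_p$ and $\mu/p$ is topologically nilpotent. The same estimate shows that $t/\mu$ is a unit of $\mathscr B$.

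**Lemma 4.4.** *The period maps to $P_{\mathscr B}(\mathfrak X)$ are induced by the chain map*
$$\kappa:\Omega^\bullet_{\mathscr B}\to\operatorname{Kos}(\widetilde R_{\mathscr B};\gamma-1),\qquad f\,\omega_J\mapsto\mu^{|J|}\prod_{i\in J}h(\partial_i)(f)\,\sigma_J.$$
*For $\mathscr B=B_{\rm dR}^+$ this holds for both $c_{\rm cris}$ and $c_{\inf}$, as filtered maps.*

*Proof.* We treat the two sites together. Let $T_0$ be the thickening given by $\widetilde R_{A_{\rm cris}}$, respectively $\widetilde R_{B_{\rm dR}^+}$. The group $\mathbb Z^d$ acts on $T_0$ as an object of the site.

For $S$ over $X_\infty$, the assignment $\tilde x_i\mapsto[x_i^\flat]$ maps the period thickening of $S$ to $T_0$, naturally and equivariantly. So the period map is the evaluation map
$$\mathrm{ev}:R\Gamma(\mathcal O)\to R\Gamma(\mathbb Z^d,\mathcal O(T_0))\to\operatorname{Kos}(\widetilde R_{\mathscr B};\gamma-1),$$
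followed by the inclusion of Lemma 2.4. We must show that $\mathrm{ev}$ is given by $\kappa$.

Recall how $R\Gamma(\mathcal O)$ is identified with the de Rham complex. For a thickening $T$, the ring $\mathcal O(T\times T_0)$ is a PD polynomial ring, respectively a power series ring, over $\mathcal O(T)$. Its variables are the $z_i-1$, where $z_i$ is $\tilde x_i$ divided by a lift of $x_i$ to $T$. Put $\nabla_i=z_i\partial_{z_i}$. Then $T\mapsto\operatorname{Kos}(\mathcal O(T\times T_0);\nabla)$ is an acyclic resolution of $\mathcal O$, and its global sections form the de Rham complex of $T_0$.

Evaluate this resolution at $T=T_0$ and extend scalars to $\mathscr B$. Let $\mathcal E$ be the resulting ring, which we complete to $\widetilde R_{B_{\rm dR}^+}[[z_1-1,\dots,z_d-1]]$ when $\mathscr B=B_{\rm dR}^+$. The two projections give
$$\operatorname{Kos}(\widetilde R_{\mathscr B};\gamma-1)\xrightarrow{\ p_1\ }\operatorname{Kos}(\mathcal E;\gamma-1,\nabla)\xleftarrow{\ p_2\ }\Omega^\bullet_{\mathscr B},$$
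where $\gamma_i$ acts on $\mathcal E$ through the first factor. Evaluation is natural in the sheaf, so $p_1\circ\mathrm{ev}\simeq p_2$. It therefore suffices to find a chain map $g$ with $gp_1=\mathrm{id}$ and $gp_2=\kappa$.

Let $\gamma_i'$ be the action of $\gamma_i$ through the second factor. It is $p_1$-linear and sends $z_i$ to $(1+\mu)z_i$. Taylor's formula gives $\gamma_i'=1+\mu h(\nabla_i)\nabla_i$, so
$$\gamma_i\gamma_i'-1=(\gamma_i-1)+\gamma_i\,\mu h(\nabla_i)\,\nabla_i.$$
All these operators commute. Hence the substitution
$$\sigma_i\mapsto\sigma_i,\qquad\omega_i\mapsto\gamma_i\,\mu h(\nabla_i)\,\sigma_i$$
defines a chain map $\operatorname{Kos}(\mathcal E;\gamma-1,\nabla)\to\operatorname{Kos}(\mathcal E;\gamma\gamma'-1)$. Let $g$ be its composite with restriction to the diagonal $z_i=1$, which turns $\gamma_i\gamma_i'$ into $\gamma_i$.

Clearly $gp_1=\mathrm{id}$. Since $\gamma_ip_2=p_2$ and $\nabla_ip_2=p_2\partial_i$, we also have $gp_2=\kappa$. Over $B_{\rm dR}^+$ the operator $\mu h(\nabla_i)$ raises the $(\xi,z_1-1,\dots,z_d-1)$-adic filtration by one, so $g$ is filtered. ∎

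**Corollary 4.5.** *Let $\mathfrak X\in\mathcal B$ have generic fiber $X$ of dimension $d$.*

*(i) The cohomology of the cone of $\Omega^\bullet_{B_{[1,s]}}\to P_{B_{[1,s]}}(\mathfrak X)$ is killed by $t^d$.*

*(ii) The map $c_{\inf}$ induces a natural filtered isomorphism $R\Gamma_{\inf}(X/B_{\rm dR}^+)\xrightarrow{\sim}L\eta_tP_{\rm dR}(\mathfrak X)$.*

*(iii) The map $M(\mathfrak X)\to P_{\rm dR}(\mathfrak X)$ factors naturally through $c_{\inf}$. In a framing, the resulting map $M(\mathfrak X)\to R\Gamma_{\inf}(X/B_{\rm dR}^+)$ is the obvious map $\Omega^\bullet_{A_{\rm cris}}\to\Omega^\bullet_{B_{\rm dR}^+}$.*

*Proof.* The map $\kappa$ is injective, and its image in degree $j$ consists of the multiples of $t^j$. With Lemma 2.4 this gives (i).

Both filtered period maps factor naturally through $L\eta_tP_{\rm dR}$ by (D3). Over $B_{\rm dR}^+$, the map $\kappa$ sends $\mathrm{Fil}^i$ onto the multiples of $t^{\max(i,j)}$ in degree $j$. This subcomplex is $\mathrm{Fil}^iL\eta_t$, because the operators $\gamma_l-1$ are divisible by $t$. This proves (ii). Part (iii) follows from Lemma 4.4 and the uniqueness in (D3). ∎

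### 4.3. The comparison with infinitesimal and de Rham cohomology

We quote two descent theorems of Guo.

**(G1)** $R\Gamma_{\inf}(-/B_{\rm dR}^+)$ satisfies éh-hyperdescent [G2, Theorem 1.2.7(iv)].

**(G2)** $R\Gamma(-,\Omega^i)$ satisfies éh-hyperdescent on smooth varieties [G1, Theorem 4.0.2].

Both hold for condensed complexes too. Indeed, in each degree they concern a truncated affinoid hypercover. After compatible embeddings into polydisks, the descent map is a map of complexes of Fréchet spaces. By the open mapping theorem, exactness of its cone implies condensed exactness.

*Proof of Theorem 4.1.* Sheafify Corollary 4.5(ii). By (2.2) and (G1), this gives the isomorphism in (i). On smooth varieties, reduction modulo $\xi$ gives natural triangles
$$\mathrm{gr}^{i-1}R\Gamma_{\inf}\xrightarrow{\ \xi\ }\mathrm{gr}^iR\Gamma_{\inf}\to R\Gamma(-,\Omega^i)[-i].$$
By (G1), (G2) and induction, each $\mathrm{Fil}^iR\Gamma_{\inf}$ is already an éh-hypersheaf on smooth varieties. This proves the filtered statement.

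For (ii), let $X'$ be a smooth affinoid over $K$. Then $\mathcal O(X')\otimes_KB_{\rm dR}^+$ is a natural smooth lift of $X'_C$. So (i) gives a natural filtered isomorphism
$$R\Gamma_{B_{\rm dR}^+}(X'_C)\simeq\Omega^\bullet(X')\otimes_KB_{\rm dR}^+.$$
The left side is a filtered éh-hypersheaf in $X'$. On the right side, $\mathrm{Fil}^i$ is a finite colimit of the presheaves $\Omega^{\ge a}\otimes_Kt^bB_{\rm dR}^+$. By Lemma 2.3, its sheafification has the value $\mathrm{Fil}^i(R\Gamma_{\rm dR}(X_0)\otimes_KB_{\rm dR}^+)$ on $X_0$. ∎

## 5. $B$-cohomology

We now prove the comparison with Hyodo–Kato cohomology, first on $\mathcal B$ and then globally.

### 5.1. The local comparison

Put $\mathcal D=(H\otimes B_{\log})^{N=0}$ and $\mathcal D_{\mathscr B}=\mathcal D\otimes_B\mathscr B$. Abbreviate $\mathcal D_{\rm dR}=\mathcal D_{B_{\rm dR}^+}$.

**Proposition 5.1.** *There are natural isomorphisms $\mathcal D\simeq L\eta_tP$ and $\mathcal D_{\rm dR}\simeq L\eta_tP_{\rm dR}$ of presheaves on $\mathcal B$. They are compatible with each other, and the first is $\varphi$-equivariant.*

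*Proof.* By Remark 3.3, $\mathcal D_{\mathscr B}\simeq H\otimes\mathscr B$. By Lemma 3.2, $\varphi$ is invertible on $H$. By Proposition 2.2, $H\otimes-$ commutes with countable limits of Fréchet spaces. If $\mathscr B$ is a $B'$-algebra, Theorem 3.1 gives a natural isomorphism
$$\mathcal D_{\mathscr B}\simeq M[1/p]\otimes_{B_{\rm cris}^+}\mathscr B.\tag{5.1}$$

For $\mathscr B=B_{[1,s]}$ or $C$, the right side of (5.1) is $\Omega^\bullet_{\mathscr B}$. Indeed, the solid and $p$-completed base changes agree for $H^\circ\widehat\otimes_WA_{\rm cris}$ by Proposition 2.2, and we showed in §3.2 that $M$ is isogenous to this complex.

*Step 1: over $B_{\rm dR}^+$.* By (5.1) and Corollary 4.5(iii), there is a natural map
$$\mathcal D_{\rm dR}\to R\Gamma_{\inf}(-/B_{\rm dR}^+)\simeq L\eta_tP_{\rm dR}.\tag{5.2}$$
Both sides are derived $t$-complete, and modulo $t$ the map is the identity of $\Omega_C^\bullet$. So it is an isomorphism.

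*Step 2: away from $t=0$.* By (5.1), $c_{\rm cris}$ induces a $\varphi$-equivariant map $\mathcal D_{B'}\to P_{B'}$. Take the limit along $\varphi$. By (2.3), this gives a natural $\varphi$-equivariant map
$$\mathcal D\to P,$$
which is compatible with (5.2) by construction.

Its cone is obtained from the cones in Corollary 4.5(i) by two sequential limits, over $s$ and along $\varphi$. By the Milnor sequences, its cohomology is killed by $t^{4d}$. So $\mathcal D[1/t]\simeq P[1/t]$.

*Step 3: gluing.* Consider the two natural $\varphi$-equivariant squares
$$\begin{array}{ccc}\mathcal D&\to&\Pi\mathcal D_{\rm dR}\\ \downarrow&&\downarrow\\ P&\to&\Pi P_{\rm dR}\end{array}
\qquad\qquad
\begin{array}{ccc}L\eta_tP&\to&\Pi L\eta_tP_{\rm dR}\\ \downarrow&&\downarrow\\ P&\to&\Pi P_{\rm dR}.\end{array}$$
Their right columns are identified by (5.2), and $\Pi L\eta_tP_{\rm dR}=L\eta_t\Pi P_{\rm dR}$.

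All horizontal maps are isomorphisms modulo $t$. For the bottom row this is (2.4). For the top left row it is (2.4) for the ring $B$, tensored with $H$. For the top right row it follows from the bottom row and (D1).

All vertical maps are isomorphisms after inverting $t$, by Step 2 and (D2).

So the total fiber of each square vanishes both modulo $t$ and after inverting $t$, and hence is zero. Thus both squares are cartesian, and
$$\mathcal D\simeq P\times_{\Pi P_{\rm dR}}\Pi L\eta_tP_{\rm dR}\simeq L\eta_tP.$$
Projecting to the factor $n=0$ of $\Pi$ gives the compatibility with (5.2). ∎

### 5.2. Globalization

*Proof of Theorem 1.2.* By Lemma 3.2, $N^{j+1}$ kills the $j$-th cohomology presheaf of $H$, whatever the dimension. The spectral sequence of the cohomology sheaves of $H^\#$ then shows that $N$ is nilpotent on each $H^n_{\rm HK}(X)$.

By Remark 3.3, evaluation at $U=0$ therefore identifies the natural map
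$$(R\Gamma_{\rm HK}(X)\otimes B_{\log})^{N=0}\to\mathcal D^\#(X)$$
with $H^\#(X)\otimes B\to(H\otimes B)^\#(X)$. The latter is an isomorphism by Lemma 2.3. By Proposition 5.1 and (2.2), $\mathcal D^\#(X)\simeq R\Gamma_B(X)$. This proves (i). Evaluation at $U=0$ served only to test that a natural map is invertible, so Galois equivariance is preserved.

By Remark 3.3, the equivariant map $B_{\log}\to B_{\rm dR}^+$ gives a natural isomorphism $\mathcal D_{\rm dR}\simeq H\otimes B_{\rm dR}^+$. Sheafify (5.2) and apply Lemma 2.3 and (G1). We obtain
$$\iota_{\rm HK}:R\Gamma_{\rm HK}(X)\otimes B_{\rm dR}^+\xrightarrow{\sim}R\Gamma_{\inf}(X/B_{\rm dR}^+).$$
The compatibility in Proposition 5.1 sheafifies to the square (1.1).

By Remark 3.3, the left vertical map of (1.1) becomes an isomorphism after applying $-\otimes_BB_{\rm dR}^+$ to its source. So the same holds for the right vertical map, which gives
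$$R\Gamma_B(X)\otimes_BB_{\rm dR}^+\simeq R\Gamma_{B_{\rm dR}^+}(X).$$

The remaining assertions are Theorem 4.1. Its part (ii) applies because $X\to X_0$ is surjective, so $X_0$ is also a countable union of quasi-compact opens. ∎

**Remark 5.2.** We have not compared the isomorphism of Theorem 3.1 with that of [CN21], and Theorem 1.2 does not require it. Either one can be used in (5.1). With the latter, (1.1) holds for the Hyodo–Kato map of [CN21].
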